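# Minimal three-dimensional Maxwellian Carroll (super)gravity theory and the cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional Maxwellian Carroll algebra has no non-degenerate invariant tensor, and the known remedy adds four generators to its nine. We prove that three generators are necessary and sufficient, and that the minimal extension is unique if rotations act semisimply. Its Chern-Simons theory is a direct ultra-relativistic limit and admits a cosmological constant with a non-degenerate flat limit. At fixed non-zero cosmological constant, the minimum drops to one generator. The minimum remains three for the Carroll limit of every generalized Maxwell algebra $\mathfrak B_k$ with $k\geq4$ even, whereas the expansion method adds $3k/2-2$. We also find the exact minima for the Galilean and static limits. Finally, we construct a non-degenerate Maxwellian Carroll supergravity with cosmological constant, and show that its three additional bosonic and two additional fermionic generators are the fewest compatible with the flat limit.

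## 1 Introduction

Carroll symmetry governs the ultra-relativistic (UR) regime, in which the light cones close up [1,2]. In three spacetime dimensions it can be gauged with a Chern-Simons (CS) action [3,4]. The field equations set every curvature to zero exactly when the invariant tensor in the action is non-degenerate. The Carroll and AdS-Carroll algebras have such a tensor. Many other contracted algebras do not, and these must be extended by new generators, each bringing a new gauge field.

The Maxwell algebra is a case in point. Concha, Peñafiel, Ravera and Rodríguez [5] found that its nine-dimensional UR limit is degenerate. They obtained a non-degenerate theory from the thirteen-dimensional Maxwellian extended Carroll (MEC) algebra, a truncation of the expansion in [6]. They also introduced a cosmological constant through the thirteen-dimensional enlarged extended Carroll (EEC) algebra, which was not derived as a Carroll limit.

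More recently, Concha, Gallegos, Rodríguez and Salgado [7], building on [8], placed the MEC algebra in a cube of non-degenerate kinematical algebras and generalized the cube to an infinite hierarchy. Their method replaces contractions by semigroup expansions [9]. At the non-relativistic level, non-degenerate extensions are known for the Maxwell algebra [10] and for its generalizations $\mathfrak B_k$ [11]. Carroll CS supergravities have been constructed with a cosmological constant [12] and with torsion [13], while the Maxwellian case was left as a problem in [5].

These works show that certain sets of additional fields suffice. To our knowledge, it has not been determined how many are needed. Here we find the exact number. The lower bounds rest on the fact that a non-degenerate extension induces a quadratic Casimir of the original algebra, and must add at least as many generators as the corank of that Casimir. The results are collected in Table 1.

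| Algebra | Earlier construction | Exact minimum |
|---|---|---|
| Maxwellian Carroll | 4 | 3 |
| Enlarged Carroll, with non-degenerate flat limit | 4 | 3 |
| Enlarged Carroll, at fixed cosmological constant | 4 | 1 |
| Carroll limit of $\mathfrak B_k$, $k$ even | $3k/2-2$ | 3 |
| Galilean limit of $\mathfrak B_k$ | $k-1$ | $k-1$ |
| Static limit of $\mathfrak B_k$, $k$ even | $3k-3$ | $k+1$ |
| Maxwellian Carroll superalgebra | none known to us | 3 bosonic, 2 fermionic |

*Table 1: Numbers of additional generators. The earlier Carroll and static counts for $\mathfrak B_k$ follow from the resonant $S_E^{(2)}$ expansion used in [7], which duplicates each generator that the contraction leaves unscaled. It is applied twice in the static case.*

Several ingredients are known. The relativistic parents of the minimal algebras include the $\mathfrak B_k$ algebras [14,15] and the algebras of [16], and Carroll contractions of expanded algebras were considered in [17]. We therefore claim no novelty for the bosonic Carrollian algebras as abstract Lie algebras. What is new is their identification as the smallest solutions of the degeneracy problem, together with the proofs of minimality and uniqueness. The use of isotropic ideals comes from the structure theory of metric Lie algebras [18,19]. The comparison of two extensions through a three-form is familiar from [19] and from Courant algebroids [20].

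Section 2 reviews the degenerate algebras. Section 3 constructs the gravity theories, and Section 4 proves minimality and uniqueness. Section 5 treats the Galilean and static limits, Section 6 treats supergravity, and Section 7 concludes.

## 2 Three-dimensional Maxwellian and enlarged Carroll symmetries

We first write the algebras of [5] in a notation that covers the whole hierarchy. Let $t_A$, with $A=(0,a)$ and $a=1,2$, span $\mathfrak{so}(2,1)$:

$$[t_0,t_a]=\epsilon_{ab}t_b,\qquad [t_a,t_b]=-\epsilon_{ab}t_0,\qquad \eta_{AB}=\mathrm{diag}(-1,1,1).$$

As in [5], $\epsilon_{12}=1$ and $\epsilon^{ab}=-\epsilon_{ab}$. For a monic polynomial $p$, consider

$$\mathfrak r_p=\mathfrak{so}(2,1)\otimes\mathbb R[x]/(p).$$

The Lorentz, translation and Maxwell generators are $t_A$, $t_Ax$ and $t_Ax^2$. The choice $p=x^3$ gives the Maxwell algebra, and $p=x^{k-1}$ gives $\mathfrak B_k$. The choice $p=x^3-\lambda x$, with $\lambda=1/\ell^2$, gives the AdS-Lorentz algebra. Everything below holds for either sign of $\lambda$.

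Put $u=x^2$. For a polynomial $f(u)$, define

$$J(f)=t_0f,\qquad P_a(f)=t_axf,\qquad K_a(f)=\sigma^{-1}t_af,\qquad H(f)=\sigma^{-1}t_0xf. \tag{2.1}$$

We omit the argument when $f=1$. In the UR limit $\sigma\to\infty$, the non-vanishing brackets are

$$\begin{aligned}
[J(f),K_a(g)]&=\epsilon_{ab}K_b(fg), & [J(f),P_a(g)]&=\epsilon_{ab}P_b(fg),\\
[K_a(f),P_b(g)]&=-\epsilon_{ab}H(fg), & [P_a(f),P_b(g)]&=-\epsilon_{ab}J(ufg),\\
[H(f),P_a(g)]&=\epsilon_{ab}K_b(ufg).
\end{aligned}\tag{2.2}$$

There are two families, according to the parity of $p$.

- If $p=w(u)$, all arguments are taken modulo $w$. We call this algebra $\mathfrak c_w$. Thus $\mathfrak c_u$ is the Carroll algebra, and $\mathfrak c_{u-\lambda}$ is the (A)dS-Carroll algebra.
- If $p=xq(u)$, the arguments of $J,K_a$ are taken modulo $uq$, and those of $H,P_a$ modulo $q$. We call this algebra $\mathfrak g_q$. Its dimension is $6n+3$, where $n=\deg q$.

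With $Z=J(u)$ and $Z_a=K_a(u)$, the Maxwellian Carroll algebra of [5] is $\mathfrak g_u$, and the enlarged Carroll algebra is $\mathfrak g_{u-\lambda}$. The Carroll limit of $\mathfrak B_{2n+2}$ is $\mathfrak g_{u^n}$.

We call $J(f),H(f)$ scalars and $K_a(f),P_a(f)$ vectors. The operator $\mathrm{ad}\,J$ vanishes on scalars and has eigenvalues $\pm i$ on vectors. We shall use three elementary facts.

**(F1)** The ideal generated by $J$ is the whole algebra. It contains all vectors, and their brackets give the remaining scalars.

**(F2)** The algebra $\mathfrak g_q$ has no one-dimensional ideal, and hence no center. Such an ideal would be spanned by a real eigenvector of $\mathrm{ad}\,J$, that is, by a scalar $J(f)+H(g)$. Its brackets with $K_a$ and $P_a$ are vectors, so they must vanish. This forces $f\equiv0$ modulo $uq$ and $g\equiv0$ modulo $q$.

**(F3)** If $q=u^mr$ with $r(0)\neq0$, the Chinese remainder theorem gives

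$$\mathfrak g_q=\mathfrak g_{u^m}\oplus\mathfrak c_r,\qquad \mathfrak c_{uq}=\mathfrak c_{u^{m+1}}\oplus\mathfrak c_r.$$

For $m=0$, the first summand of $\mathfrak g_q$ is $\mathfrak{iso}(2)$.

A *non-degenerate extension* of $\mathfrak g$ is a finite-dimensional real Lie algebra $\mathfrak G$ with a non-degenerate invariant symmetric bilinear form and a surjective homomorphism $\pi:\mathfrak G\to\mathfrak g$. The number of additional generators is $\dim\ker\pi$. In other words, setting the additional generators to zero returns $\mathfrak g$, as happens for the MEC and EEC algebras.

## 3 Minimal Maxwellian Carroll Chern-Simons gravity theory

### 3.1 Extended algebra and invariant tensor

We begin by finding all invariant tensors of $\mathfrak c_w$. Let $\phi_0,\phi_1$ be linear functionals on $\mathbb R[u]/(w)$, and set

$$\phi\big(f(u)+xg(u)\big)=\phi_0(f)+\sigma\phi_1(g). \tag{3.1}$$

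The form $\langle t_Ah,t_Bh'\rangle=\eta_{AB}\,\phi(hh')$ is invariant on $\mathfrak r_{w(x^2)}$. In the basis (2.1) it has a finite limit, with non-vanishing components

$$\begin{aligned}
\langle J(f)J(g)\rangle&=-\phi_0(fg), & \langle P_a(f)P_b(g)\rangle&=\delta_{ab}\,\phi_0(ufg),\\
\langle J(f)H(g)\rangle&=-\phi_1(fg), & \langle K_a(f)P_b(g)\rangle&=\delta_{ab}\,\phi_1(fg).
\end{aligned}\tag{3.2}$$

There are no other invariant tensors. The radical of an invariant form is an ideal, so by (F1) the form is determined by $\langle J,\cdot\rangle$. This functional vanishes on vectors, and its values on scalars define $\phi_0$ and $\phi_1$.

The generators $H(f),K_a(f)$ span an isotropic subspace of half the total dimension. Hence (3.2) is non-degenerate exactly when the pairing $\phi_1(fg)$ is. One valid choice for $\phi_1$ is the coefficient of $u^{\deg w-1}$ in the remainder modulo $w$. Indeed, a non-zero remainder of degree $d$ then pairs non-trivially with $u^{\deg w-1-d}$. With $\phi_0=0$, we call this the *standard tensor*.

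Now define

$$\hat{\mathfrak g}_q=\mathfrak c_{uq}.$$

Reducing the arguments of $H$ and $P_a$ modulo $q$ maps $\hat{\mathfrak g}_q$ onto $\mathfrak g_q$. The kernel is spanned by

$$M=H(q),\qquad N_a=P_a(q). \tag{3.3}$$

Thus **every $\mathfrak g_q$ has a non-degenerate extension by three generators.** The extension and its invariant tensor are the UR limit of those of $\mathfrak r_{x^2q(x^2)}$. For $q=u^n$, this parent algebra is $\mathfrak B_{2n+3}$.

In a monomial basis, the structure constants and the standard tensor are polynomial in the coefficients of $q$. The tensor is non-degenerate for all values of these coefficients. The flat limit $q\to u^n$ is therefore regular throughout the hierarchy.

### 3.2 Chern-Simons action, cosmological constant and flat limit

Let $q=u-\lambda$. The twelve generators $\{J,K_a,H,P_a,Z,Z_a,M,N_a\}$ satisfy

$$\begin{aligned}
&[J,X_a]=\epsilon_{ab}X_b\qquad (X_a=K_a,P_a,Z_a,N_a),\\
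&[K_a,P_b]=-\epsilon_{ab}H,\qquad [P_a,P_b]=-\epsilon_{ab}Z,\qquad [H,P_a]=\epsilon_{ab}Z_b,\\
&[Z,K_a]=\epsilon_{ab}Z_b,\qquad [Z,Z_a]=\lambda\epsilon_{ab}Z_b,\qquad [K_a,N_b]=-\epsilon_{ab}M,\\
&[Z,P_a]=\epsilon_{ab}(N_b+\lambda P_b),\qquad [Z_a,P_b]=-\epsilon_{ab}(M+\lambda H).
\end{aligned}\tag{3.4}$$

Write $\phi_0(1)=\alpha_0$, $\phi_1(1)=\alpha_1$, $\phi_0(u)=\alpha_2$ and $\phi_1(u-\lambda)=\alpha_3$. With $\bar\alpha=\alpha_3+\lambda\alpha_1$, the most general invariant tensor is

$$\begin{aligned}
&\langle JJ\rangle=-\alpha_0,\qquad \langle JH\rangle=-\alpha_1,\qquad \langle K_aP_b\rangle=\alpha_1\delta_{ab},\\
&\langle JZ\rangle=-\alpha_2,\qquad \langle ZZ\rangle=-\lambda\alpha_2,\qquad \langle P_aP_b\rangle=\alpha_2\delta_{ab},\\
&\langle JM\rangle=-\alpha_3,\qquad \langle K_aN_b\rangle=\alpha_3\delta_{ab},\\
&\langle ZH\rangle=-\bar\alpha,\qquad \langle Z_aP_b\rangle=\bar\alpha\,\delta_{ab}.
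\end{aligned}\tag{3.5}$$

It is non-degenerate if and only if $\alpha_3\bar\alpha\neq0$.

The gauge connection is

$$A=\omega J+\omega^aK_a+\tau H+e^aP_a+zZ+z^aZ_a+\mu M+\nu^aN_a,$$

where $z,z^a$ are the fields called $k,k^a$ in [5]. The components of $F=dA+\frac12[A,A]$ are

$$\begin{aligned}
R(\omega)&=d\omega, & R^a(\omega)&=d\omega^a+\epsilon^{ac}\omega\,\omega_c,\\
R(\tau)&=d\tau+\epsilon^{ab}(\omega_a+\lambda z_a)e_b, & R^a(e)&=de^a+\epsilon^{ac}(\omega+\lambda z)e_c,\\
R(z)&=dz+\tfrac12\epsilon^{ab}e_ae_b, & R^a(z)&=dz^a+\epsilon^{ac}\big[(\omega+\lambda z)z_c+z\omega_c+\tau e_c\big],\\
R(\mu)&=d\mu+\epsilon^{ab}(\omega_a\nu_b+z_ae_b), & R^a(\nu)&=d\nu^a+\epsilon^{ac}(\omega\nu_c+ze_c).
\end{aligned}\tag{3.6}$$

Up to a boundary term, the CS action $\frac{\kappa}{4\pi}\int\langle AdA+\frac23A^3\rangle$ becomes

$$\begin{aligned}
I=\frac{\kappa}{4\pi}\int\Big\{&-\alpha_0\,\omega R(\omega)
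+2\alpha_1\Big[(\omega_a+\lambda z_a)R^a(e)-\tau R(\omega)-\lambda\tau R(z)\Big]\\
&+\alpha_2\Big[e_aR^a(e)-2zR(\omega)-\lambda z\,dz\Big]\\
&+2\alpha_3\Big[z_aR^a(e)+\omega_aR^a(\nu)-\tau R(z)-\mu R(\omega)\Big]\Big\}.
\end{aligned}\tag{3.7}$$

The first three sectors form the degenerate enlarged Carroll action of [5], up to integration by parts. The last sector removes the degeneracy, and the new fields enter it linearly. The field equations are

$$\begin{aligned}
\delta\mu:&\quad \alpha_3R(\omega)=0,\\
\delta\nu_a:&\quad \alpha_3R^a(\omega)=0,\\
\delta z_a:&\quad \bar\alpha R^a(e)=0,\\
\delta\tau:&\quad \alpha_1R(\omega)+\bar\alpha R(z)=0,\\
\delta z:&\quad \alpha_2\big[R(\omega)+\lambda R(z)\big]+\bar\alpha R(\tau)=0,\\
\delta e_a:&\quad \alpha_1R^a(\omega)+\alpha_2R^a(e)+\bar\alpha R^a(z)=0,\\
\delta\omega_a:&\quad \alpha_1R^a(e)+\alpha_3R^a(\nu)=0,\\
\delta\omega:&\quad \alpha_0R(\omega)+\alpha_1R(\tau)+\alpha_2R(z)+\alpha_3R(\mu)=0.
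\end{aligned}\tag{3.8}$$

For $\alpha_3\bar\alpha\neq0$, reading them from top to bottom sets all curvatures to zero. The flat limit is obtained by putting $\lambda=0$ at fixed couplings. It is a Maxwellian Carroll gravity with twelve gauge fields, non-degenerate whenever $\alpha_3\neq0$.

### 3.3 Enlarged Carroll gravity at fixed cosmological constant

If $q(0)\neq0$, then $\mathfrak g_q=\mathfrak{iso}(2)\oplus\mathfrak c_q$ by (F3). Only the first summand is degenerate. Replacing it by its central extension, the Nappi-Witten algebra [21], gives a non-degenerate extension by one generator.

For the enlarged Carroll algebra, this amounts to removing $M,N_a$ from (3.4) and (3.5), setting $\alpha_3=0$, and adding

$$[K_a,K_b]=-\epsilon_{ab}S,\qquad \langle K_aK_b\rangle=\beta\delta_{ab},\qquad \langle JS\rangle=-\beta.$$

The Lagrangian is that of (3.7) at $\alpha_3=0$, plus $\beta[\omega_aR^a(\omega)-2sR(\omega)]$, where $s$ is the gauge field of $S$. This ten-field theory is non-degenerate exactly when $\beta\lambda\alpha_1\neq0$, so it degenerates in the flat limit. The next section shows that this is unavoidable.

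## 4 Minimality and uniqueness of the extended symmetry

### 4.1 Quadratic Casimirs and non-degenerate extensions

A quadratic Casimir of $\mathfrak g$ is an invariant symmetric tensor $C\in\mathfrak g\otimes\mathfrak g$. We also regard it as a quadratic polynomial in the generators, or as an equivariant map $\mathfrak g^*\to\mathfrak g$. Its image $\mathfrak a$ is an ideal, and

$$(C\zeta,C\zeta')=C(\zeta,\zeta') \tag{4.1}$$

defines a non-degenerate form on $\mathfrak a$ that is invariant under all of $\mathfrak g$. The corank of $C$ is $\dim\mathfrak g/\mathfrak a$.

A non-degenerate extension $\pi:\mathfrak G\to\mathfrak g$ induces a Casimir, namely the image under $\pi\otimes\pi$ of its inverse metric. Write $\mathfrak i=\ker\pi$.

**Lemma 1.** *The $\mathfrak G$-modules $\mathfrak g/\mathfrak a$ and $\mathfrak i\cap\mathfrak i^\perp$ are dual. Hence $\dim\mathfrak i\geq\operatorname{corank}C$, with equality exactly when $\mathfrak i$ is isotropic.*

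*Proof.* The metric identifies $\pi^*\mathfrak g^*$ with $\mathfrak i^\perp$, so $\mathfrak a=\pi(\mathfrak i^\perp)$. Therefore $\mathfrak g/\mathfrak a=\mathfrak G/(\mathfrak i+\mathfrak i^\perp)$. The metric pairs this space non-degenerately with $(\mathfrak i+\mathfrak i^\perp)^\perp=\mathfrak i\cap\mathfrak i^\perp$. ∎

**Lemma 2.** *Two non-degenerate extensions with isotropic kernels and the same Casimir can be identified as vector spaces so that their metrics and projections agree. Their brackets then satisfy*

$$\big\langle [X,Y]_1-[X,Y]_2,\,W\big\rangle=\theta(X,Y,W), \tag{4.2}$$

*where $\theta$ is the pullback of a three-form on $\mathfrak g/\mathfrak a$.*

*Proof.* Choose a complement $U$ of $\mathfrak a$ in $\mathfrak g$. In either extension, the isotropic space $\mathfrak i$ is dual to $U$ by Lemma 1. Thus $\pi^{-1}(U)$ is the hyperbolic space $U\oplus U^*$. Its orthogonal complement lies in $\mathfrak i^\perp$ and projects isometrically onto $\mathfrak a$ with the form (4.1). Both extensions are therefore $U\oplus\mathfrak a\oplus U^*$, with the same metric and projection.

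The left side of (4.2) is totally antisymmetric by invariance. The difference of brackets lies in $\mathfrak i$, so the left side vanishes for $W\in\mathfrak i^\perp=\pi^{-1}(\mathfrak a)$. ∎

### 4.2 The least number of additional generators

**Lemma 3.** *Let $q(0)=0$. For every quadratic Casimir of $\mathfrak g_q$, the eigenvalues of $\mathrm{ad}\,J$ on $\mathfrak g_q/\mathfrak a$ include $0$, $i$ and $-i$. In particular, the corank is at least three.*

*Proof.* Suppose that $\mathfrak a$ contains all vectors. Invariance of (4.1) gives

$$\begin{aligned}
\epsilon_{ab}\big(K_b(q),P_c(f)\big)&=\big([J(q),K_a],P_c(f)\big)=-\big(K_a,[J(q),P_c(f)]\big)=0,\\
\epsilon_{ab}\big(K_b(q),K_c(f)\big)&=\big([H(q/u),P_a],K_c(f)\big)=-\big(P_a,[H(q/u),K_c(f)]\big)=0.
\end{aligned}\tag{4.3}$$

The first line uses $P_c(qf)=0$. The second uses that $q/u$ is a polynomial. Vectors are also orthogonal to scalars, by invariance under $J$. The non-zero element $K_b(q)$ is then orthogonal to all of $\mathfrak a$, a contradiction.

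Some vector therefore survives in $\mathfrak g_q/\mathfrak a$, which gives the eigenvalues $\pm i$. By (F1), $J$ survives as well, which gives the eigenvalue $0$. ∎

**Theorem 1.** *The least number of additional generators in a non-degenerate extension of $\mathfrak g_q$ is three if $q(0)=0$, and one otherwise.*

*More generally, let $q(0)=0$, and let $\mathfrak G$ have a non-degenerate invariant tensor. If some subalgebra of $\mathfrak G$ maps homomorphically onto $\mathfrak g_q$, then $\dim\mathfrak G\geq\dim\mathfrak g_q+3$.*

*Proof.* Section 3 gives the upper bounds. For $q(0)=0$, the lower bound follows from Lemmas 1 and 3.

An invariant form on $\mathfrak g_q$ pulls back to a form (3.2) on $\hat{\mathfrak g}_q$ for which $H(q)$ is in the radical. Thus $\phi_1$ vanishes on multiples of $q$, and both $K_a(q)$ lie in the radical. So $\mathfrak g_q$ is always degenerate, which settles the case $q(0)\neq0$.

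Now let $q(0)=0$. By (3.2), both $J(q)$ and $H(q/u)$ are orthogonal to all vectors, all $H(f)$ and all $J(uf)$. Some non-zero combination of them is orthogonal to $J$ as well. Every invariant form on $\mathfrak g_q$ therefore has a radical of dimension at least three.

Let $\mathfrak h\subset\mathfrak G$ have codimension $c$ and map onto $\mathfrak g_q$ with a kernel of dimension $d$. Suppose that $c+d\leq2$. The radical $\mathfrak n=\mathfrak h\cap\mathfrak h^\perp$ is an ideal of $\mathfrak h$ of dimension at most $c$.

If $d=0$, this contradicts the bound on radicals just obtained. If $d\geq1$, then $\dim\mathfrak n\leq1$, and $\mathfrak n$ maps to zero by (F2). In that case $\mathfrak h/\mathfrak n$ is a non-degenerate extension by at most two generators, which we have excluded. ∎

In particular, no non-degenerate algebra with eleven or fewer generators has the Maxwellian Carroll algebra as a subalgebra, a quotient or a subquotient. This covers central extensions, added derivations and double extensions.

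A limit of structure constants preserves dimension. Any family with cosmological constant whose flat limit is a non-degenerate extension of the Maxwellian Carroll algebra must therefore have at least twelve generators. The family (3.4) attains this bound.

### 4.3 Uniqueness

Kinematical symmetries are required to decompose into representations of the rotation group. We use only a weaker condition: some lift of $J$ acts semisimply, meaning that its adjoint action is diagonalizable over $\mathbb C$.

**Theorem 2.** *Let $q(0)=0$, and let $\mathfrak G$ be a non-degenerate extension of $\mathfrak g_q$ by three generators. If some lift $\hat J$ of $J$ acts semisimply, then $\mathfrak G\cong\hat{\mathfrak g}_q$.*

*Proof.* By Lemmas 1 and 3, the induced Casimir $C$ has corank three and the kernel is isotropic. We shall reproduce $C$ from $\hat{\mathfrak g}_q$ and then apply Lemma 2. First take $q=u^n$, and write $X^{(l)}=X(u^l)$ for each type of generator.

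*Step 1: the Casimirs of $\mathfrak g_q$.* The standard tensor identifies $\mathfrak g_q^*$ with the orthogonal complement of (3.3) in $\hat{\mathfrak g}_q$. This complement is spanned by all monomial generators except $J^{(0)}$ and $K_a^{(0)}$. By (2.2), it is generated as a module by the $P_a^{(0)}$. These correspond to the functionals $\zeta_a$ that extract the coefficient of $K_a^{(n)}$. Hence a Casimir is determined by $Y_a=C\zeta_a$.

By equivariance, the $Y_a$ obey the following relations satisfied by $P_a^{(0)}$:

$$[J,Y_a]=\epsilon_{ab}Y_b,\qquad \sum_a[K_a,Y_a]=0,\qquad \sum_a[P_a,Y_a]=0.$$

The first relation gives

$$Y_a=P_a(f)+K_a(g)+\epsilon_{ab}\big(P_b(\tilde f)+K_b(\tilde g)\big).$$

The second gives $H(\tilde f)=0$, so $P_b(\tilde f)=0$. The third then gives $H(\tilde g)=0$, so $\tilde g=cu^n$. Finally, $\zeta_b(Y_a)=C(\zeta_a,\zeta_b)$ is symmetric, so $c=0$. Thus

$$Y_a=P_a(f)+K_a(g),\qquad f=\sum_{j=0}^{n-1}f_ju^j,\qquad g=\sum_{j=0}^{n}g_ju^j. \tag{4.4}$$

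If $f_0=0$, the $Y_a$ lie in the ideal spanned by all monomial generators except $J^{(0)},J^{(1)},P_a^{(0)}$. The corank is then at least four. Our Casimir therefore has $f_0\neq0$.

*Step 2: every pair $(f,g)$ with $f_0\neq0$ comes from $\hat{\mathfrak g}_q$.* With $0\leq l,m\leq n$, define

$$\begin{aligned}
\mathsf A_j&=2\sum_{l+m=n+j}\big(K_a^{(l)}P_a^{(m)}-H^{(l)}J^{(m)}\big), && j\geq0,\\
\mathsf B_j&=\sum_{l+m=n+j}K_a^{(l)}K_a^{(m)}-\sum_{l+m=n+j-1}H^{(l)}H^{(m)}, && j\geq1.
\end{aligned}$$

These are Casimirs of $\hat{\mathfrak g}_q$. Indeed, $\mathsf A_0$ is the inverse of the standard tensor. Multiplication by $u$ commutes with the adjoint action, and by (2.2) so does the map

$$E:\quad J(h)\mapsto H(h),\qquad P_a(h)\mapsto K_a(uh),\qquad H(h),K_a(h)\mapsto0.$$

Applying $u^j$ or $u^{j-1}E$ to one factor of $\mathsf A_0$ gives $\mathsf A_j$ or $\mathsf B_j$, respectively.

For arbitrary constants $b_j$, put

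$$\hat C=\sum_{j=0}^{n-1}f_j\mathsf A_j+\sum_{j=1}^nb_j\mathsf B_j.$$

This tensor has no component with both factors of type $J,P$. Its block between the types $J,P$ and $H,K$ is triangular in a suitable ordering, with diagonal entries $\pm f_0$. Hence $\hat C$ is the inverse of a non-degenerate invariant form.

For real $\rho$, define $\pi_\rho:\hat{\mathfrak g}_q\to\mathfrak g_q$ by

$$\begin{aligned}
J^{(m)}&\mapsto J^{(m)}+2\rho m\,H^{(m-1)}, & H^{(m)}&\mapsto H^{(m)},\\
P_a^{(m)}&\mapsto P_a^{(m)}+\rho(2m+1)K_a^{(m)}, & K_a^{(m)}&\mapsto K_a^{(m)}.
\end{aligned}\tag{4.5}$$

The right sides vanish in $\mathfrak g_q$ for $m>n$, so the map is well defined. It preserves $[J^{(l)},P_a^{(m)}]$ because $2l+(2m+1)=2(l+m)+1$. It preserves $[P_a^{(l)},P_b^{(m)}]$ because $(2l+1)+(2m+1)=2(l+m+1)$. The other brackets are unaffected by $\rho$. The map is surjective, and its kernel is spanned by

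$$H^{(n)},\qquad P_a^{(n)}-\rho(2n+1)K_a^{(n)}. \tag{4.6}$$

Under $\pi_\rho$, the part of $\mathsf A_j$ quadratic in vectors acquires the term

$$2\rho\sum_{l+m=n+j}(2m+1)K_a^{(l)}K_a^{(m)}=2\rho(n+j+1)\sum_{l+m=n+j}K_a^{(l)}K_a^{(m)}.$$

The image of $\hat C$ is therefore the Casimir whose data (4.4) are $f$ and

$$g_j=b_j+2\rho(n+j+1)f_j,\qquad b_0=f_n=0.$$

Since $f_0\neq0$, we can match $g_0$ by choosing $\rho$, and then match the other $g_j$ by choosing the $b_j$.

For general $q=u^mr$, use (F3). A Casimir has no mixed component between the two summands, because $\mathfrak g_{u^m}$ has no center. By Lemma 3, corank three forces its component in $\mathfrak c_r$ to be non-degenerate. It is then reproduced by $\hat{\mathfrak g}_{u^m}\oplus\mathfrak c_r=\hat{\mathfrak g}_q$, with projection $\pi_\rho\oplus\mathrm{id}$.

*Step 3: comparison of the brackets.* The model of Step 2 has a three-dimensional kernel and a Casimir of corank three. Its kernel is thus isotropic, and Lemma 2 applies. Let the label 1 refer to $\mathfrak G$ and the label 2 to the model.

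In the model, every lift of $J$ acts semisimply. To see this, note that the kernel (4.6) is abelian and its scalar is central. Moreover, $J+v$ is conjugate to $J$ for every vector $v$ in the kernel, since $\mathrm{ad}\,J$ is invertible on those vectors.

Let $D=\mathrm{ad}_1\hat J-\mathrm{ad}_2\hat J$. By (4.2), $D$ takes values in $\mathfrak i$ and vanishes on $\mathfrak i^\perp\supset\mathfrak i$. Hence $D^2=0$.

The form $\theta$ is a top form on $\mathfrak g_q/\mathfrak a$, where $\mathrm{ad}\,J$ is traceless by Lemma 3. So $\theta$ is invariant under $\mathrm{ad}_2\hat J$, and $D$ commutes with $\mathrm{ad}_2\hat J$. It follows that $\mathrm{ad}_2\hat J+D$ is the Jordan decomposition of $\mathrm{ad}_1\hat J$.

By hypothesis the nilpotent part vanishes, so $\theta(\hat J,\cdot,\cdot)=0$. Since $J\notin\mathfrak a$ and $\theta$ is a top form, $\theta=0$. The two brackets coincide. ∎

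Together with the completeness of (3.2), this shows that (3.7) at $\lambda=0$ is the most general minimal Maxwellian Carroll CS action with semisimple rotations, up to linear field redefinitions.

The proof also locates the MEC algebra. For $n=1$, the Casimirs are

$$C=2f_0(P_aZ_a-HZ)+g_0(2K_aZ_a-H^2)+g_1Z_aZ_a. \tag{4.7}$$

The corank is three for $f_0\neq0$, and four for $f_0=0\neq g_0$. In the invariant tensor of [5], the additional generators $S,T,L_a$ pair with $J,Z,P_a$. Hence $\mathfrak a$ is spanned by $H,K_a,Z_a$, which means $f_0=0$. The MEC algebra is thus optimal among extensions with $f_0=0$, while the overall minimum is attained at the generic Casimir.

## 5 Galilean and static limits

The other kinematical limits of $\mathfrak B_k$ can be treated in a similar way. The Galilean limit is $\mathfrak{iso}(2)\otimes\mathbb R[x]/(x^{k-1})$. The static limit is obtained from (2.2) by setting all brackets between two vectors to zero.

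**Theorem 3.** *Let $k\geq3$. The least number of additional generators is $k-1$ for the Galilean limit of $\mathfrak B_k$. For the static limit, it is $k-2$ if $k$ is odd and $k+1$ if $k$ is even.*

*Proof.* In both limits the derived algebra is the space $V$ of vectors, which has codimension $k-1$. The center of a non-degenerate extension $\mathfrak G$ is $[\mathfrak G,\mathfrak G]^\perp$, so it has dimension at least $k-1$. It projects into the center of the contracted algebra.

The Galilean algebra has no center, which gives the bound $k-1$. This is attained by the Nappi-Witten algebra tensored with $\mathbb R[x]/(x^{k-1})$, the construction of [11].

For the static algebra we use the double extension of [18]. Let an abelian algebra $\mathfrak s$ act by commuting skew operators on a metric vector space $V$. Then $\mathfrak s\oplus V\oplus\mathfrak s^*$ is a Lie algebra, with $\mathfrak s^*$ central and $[v,v'](X)=\langle Xv,v'\rangle$. The metric of $V$ and the pairing of $\mathfrak s$ with $\mathfrak s^*$ form a non-degenerate invariant tensor.

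For $k=2n+1$, the center of the static algebra is spanned by $H(u^{n-1})$, which gives the bound $k-2$. To attain it, give $V$ the standard tensor and let $\mathfrak s$ be a complement of the center among the scalars. Take the double extension and add the center as an orthogonal summand.

For $k=2n+2$, the center is zero, so the kernel contains $k-1$ independent central elements. The computation (4.3) uses no bracket between two vectors, so it remains valid. By Lemma 1, a lift of $J$ then has eigenvalues $\pm i$ on the kernel. The kernel therefore has dimension at least $k+1$.

To attain this bound, enlarge $V$ by the two vectors $P_a(u^n)$ and give it the standard tensor of $\mathfrak c_{u^{n+1}}$. Take the double extension by the $k-1$ scalars. Its quotient by the ideal spanned by $\mathfrak s^*$ and $P_a(u^n)$ is the static algebra. ∎

The algebras of [10,11] are thus already minimal. The Maxwellian static algebra needs fourteen generators in total, compared with eighteen from two successive expansions.

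## 6 Minimal Maxwellian Carroll Chern-Simons supergravity theory

### 6.1 Superalgebra, action and flat limit

We use the real matrices

$$\gamma_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathcal C=-\gamma_0,$$

so that $-\mathcal C\gamma^0$ is the identity. When $x$ divides $p$, adjoin to $\mathfrak r_p$ fermionic generators $\tilde Q_\alpha(h)$, with $h\in\mathbb R[x]/(p/x)$, satisfying

$$[t_Ah,\tilde Q_\alpha(h')]=\tfrac12(\gamma_A)^\beta{}_\alpha\tilde Q_\beta(hh'),\qquad
\{\tilde Q_\alpha(h),\tilde Q_\beta(h')\}=-(\mathcal C\gamma^A)_{\alpha\beta}\,t_A\,xhh'.$$

Put $x=y^2$. This superalgebra is a quotient of the subalgebra of $\mathfrak{osp}(1|2)\otimes\mathbb R[y]$ in which bosons are even in $y$ and fermions are odd in $y$. It therefore satisfies the Jacobi identities. It also inherits invariant tensors with fermionic part $2\mathcal C_{\alpha\beta}\,\phi(xhh')$. For $p=x^3$ and $p=x^3-\lambda x$ we recover, up to normalization, the minimal Maxwell and AdS-Lorentz superalgebras of [22].

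Supplement (2.1) by $Q_\alpha(h)=\sigma^{-1/2}\tilde Q_\alpha(h)$, the scaling used in [12,13]. Write $hh'=v_0(u)+xv_1(u)$. In the limit $\sigma\to\infty$, the generators $H(f),K_a(f)$ commute with the fermions, and

$$\begin{aligned}
[J(f),Q_\alpha(h)]&=\tfrac12(\gamma_0)^\beta{}_\alpha Q_\beta(fh),\\
[P_a(f),Q_\alpha(h)]&=\tfrac12(\gamma_a)^\beta{}_\alpha Q_\beta(xfh),\\
\{Q_\alpha(h),Q_\beta(h')\}&=-(\mathcal C\gamma^0)_{\alpha\beta}H(v_0)-(\mathcal C\gamma^a)_{\alpha\beta}K_a(uv_1).
\end{aligned}\tag{6.1}$$

We call the result $\mathfrak{sg}_q$ for $p=xq(u)$, and $\widehat{\mathfrak{sg}}_q$ for $p=uq(u)$. The second maps onto the first, with kernel spanned by $M$, $N_a$ and $\Xi_\alpha=Q_\alpha(q)$.

With $\phi$ as in (3.1), the invariant tensor of $\widehat{\mathfrak{sg}}_q$ is (3.2) together with

$$\langle Q_\alpha(h)Q_\beta(h')\rangle=2\mathcal C_{\alpha\beta}\,\phi_1(v_0). \tag{6.2}$$

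To check non-degeneracy, write $h=h_0(u)+xh_1(u)$, where $h_0$ is defined modulo $uq$ and $h_1$ modulo $q$. Then

$$\phi_1(v_0)=\phi_1(h_0h_0')+\phi_1(uh_1h_1').$$

Both terms are non-degenerate on their respective spaces whenever $\phi_1(fg)$ is non-degenerate modulo $uq$. Supersymmetry thus imposes no further condition on the couplings.

For $q=u-\lambda$, add to the connection the fermionic one-form

$$\Psi=\psi^\alpha Q_\alpha(1)+\xi^\alpha Q_\alpha(x)+\chi^\alpha\Xi_\alpha.$$

By (6.1), the fermionic curvatures are

$$\begin{aligned}
\nabla\psi&=d\psi+\tfrac12(\omega+\lambda z)\gamma_0\psi+\tfrac{\lambda}{2}e^a\gamma_a\xi,\\
\nabla\xi&=d\xi+\tfrac12(\omega+\lambda z)\gamma_0\xi+\tfrac12e^a\gamma_a\psi,\\
\nabla\chi&=d\chi+\tfrac12\omega\gamma_0\chi+\tfrac12z\gamma_0\psi+\tfrac12e^a\gamma_a\xi.
\end{aligned}\tag{6.3}$$

The CS Lagrangian gains the term $\langle\Psi\nabla\Psi\rangle$. We let fermionic fields anticommute with fermionic generators and put $\bar\psi_\beta=\mathcal C_{\beta\alpha}\psi^\alpha$. The action is then

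$$I_{\rm sugra}=I+\frac{\kappa}{2\pi}\int\Big\{\alpha_1\big[\bar\psi\nabla\psi+\lambda\bar\xi\nabla\xi\big]+\alpha_3\big[\bar\xi\nabla\xi+\bar\psi\nabla\chi+\bar\chi\nabla\psi-\lambda\bar\chi\nabla\chi\big]\Big\}, \tag{6.4}$$

with $I$ given by (3.7). For $\alpha_3\bar\alpha\neq0$, its field equations set all supercurvatures to zero. The flat limit $\lambda\to0$ is regular and stays non-degenerate.

### 6.2 Minimality of the field content

As usual, the invariant tensor of a superalgebra is taken to be even and graded-symmetric.

**Theorem 4.** *If $q(0)=0$, every non-degenerate extension of $\mathfrak{sg}_q$ has at least three additional bosonic generators and at least two additional fermionic generators. The superalgebra $\widehat{\mathfrak{sg}}_q$ attains both bounds.*

*Proof.* The bosonic part is a non-degenerate extension of $\mathfrak g_q$, so Theorem 1 gives the first bound.

The fermionic part is symplectic, and $\mathfrak{sg}_q$ has $4n$ fermionic generators. The number of additional fermions is therefore even. Suppose that it is zero.

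Define a functional $\zeta$ on $\mathfrak g_q$ by $\zeta(H(f))=f(0)$, with $\zeta=0$ on the other types of generators. It is well defined because $q(0)=0$. Let $\hat X$ be the bosonic element of the extension satisfying $\langle\hat X,\cdot\rangle=\zeta\circ\pi$ on the bosonic part.

For $Y=J$ and $Y=K_a(u)$, the brackets (2.2) give $\zeta([Y,\mathfrak g_q])=0$. Invariance and non-degeneracy then imply that $\hat X$ commutes with the lifts of these elements. Commutation with $J$ gives $\pi(\hat X)=J(f)+H(g)$. Commutation with $K_a(u)$ shows that $q$ divides $f$.

By (6.1), $\pi(\hat X)$ commutes with every fermion of $\mathfrak{sg}_q$. Since $\pi$ is bijective on fermions, $\hat X$ commutes with every fermion of the extension. For the lift $\hat Q$ of $Q_1(1)$, we obtain

$$0=\langle[\hat X,\hat Q],\hat Q\rangle=\langle\hat X,\{\hat Q,\hat Q\}\rangle=\zeta(H)=1,$$

a contradiction. Section 6.1 shows that the bounds are attained. ∎

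## 7 Conclusions

We have determined the smallest field content that removes the degeneracy of Maxwellian Carroll CS gravity. Twelve gauge fields are necessary and sufficient, and the corresponding algebra is unique when rotations act semisimply. The same fields accommodate a cosmological constant with a non-degenerate flat limit, and the whole family is a UR limit of relativistic CS theories. If the flat limit is not required, the minimum for the enlarged Carroll algebra is ten.

The number of additional generators does not grow along the Carrollian $\mathfrak B_k$ hierarchy. Supersymmetry requires exactly one additional Majorana spinor and no further bosons.

The minimal theories and those of [5] impose the same equations on the nine original gauge fields, but they differ in their additional fields and invariant tensors. Comparing their surface charges and asymptotic symmetries would show what this difference means physically. We have not addressed uniqueness in the static or supersymmetric cases, nor $\mathcal N$-extended supersymmetry.
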